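\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Ga}{\mathbb{G}_\mathrm{a}}
\newcommand{\Gm}{\mathbb{G}_\mathrm{m}}
\newcommand{\Qbar}{\overline{\bQ}}
\newcommand{\tP}{\tilde{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\et}{\quad\mbox{and}\quad}

\begin{document}

\title[A short proof of a small value estimate]
{A short proof of Roy's small value estimate for $\Ga\times\Gm$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11J85; Secondary 11J81}

\begin{abstract}
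Roy proved that a point of $\bC\times\bC^*$ is algebraic if some sequence of
integer polynomials, of controlled degree and norm, is small enough at that
point together with many derivatives along
$\partial/\partial X+Y\,\partial/\partial Y$. We give a short proof of this
theorem for the same range of parameters. The elimination theory of the
original argument is replaced by one determinant, estimated in two ways, and
its division process by a telescoping sum. The outside results that we use are
B\'ezout's theorem, Jensen's formula, and the height inequalities of Liouville
and Gel'fond.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The study of small value estimates goes back to \cite{R2001}, where D.~Roy
showed that one such statement for $\Ga\times\Gm$ is equivalent to Schanuel's
conjecture. After treating the two factors separately in \cite{R2008} and
\cite{R2010}, he proved in \cite{R2013} an estimate for their product. It
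involves one point of $\bC\times\bC^*$ and the invariant derivation
\[
 \cD=\frac{\partial}{\partial X}+Y\frac{\partial}{\partial Y}.
\]
Our purpose is to give a simpler proof of that estimate, which we now recall.
Here $\|P\|$ is the maximum modulus of the coefficients of $P$.

\begin{theorem}[Roy]
\label{thm:main}
Let $\xi\in\bC$ and $\eta\in\bC^*$, and let the real numbers $\beta,\tau,\nu$
satisfy
\begin{equation}
\label{eq:param}
 1\le\tau<2,\quad \beta>\tau \et
 \nu>2+\beta-\tau+\frac{(\tau-1)(2-\tau)}{\beta+1-\tau}.
\end{equation}
Assume that for every large integer $D$ we are given a non-zero
$P_D\in\bZ[X,Y]$ with $\deg P_D\le D$, $\|P_D\|\le\exp(D^\beta)$ and
\begin{equation}
\label{eq:hyp}
 |\cD^iP_D(\xi,\eta)|\le\exp(-D^\nu)
 \qquad (0\le i<3\lfloor D^\tau\rfloor).
\end{equation}
Then $\xi$ and $\eta$ are algebraic, and all the derivatives in
\eqref{eq:hyp} are zero once $D$ is large enough.
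\end{theorem}

As explained in \cite[\S1]{R2013}, the conclusion fails for $\tau<1$ and for
$\nu<2+\beta-\tau$, while Philippon's criterion \cite{Ph} applies directly
only when $\nu>2+\beta$.

Roy's proof works with Chow forms and their heights relative to convex bodies,
in the framework of \cite{LR2}. It combines a lower bound for the multiplicity
of the resultant, two successive intersections in $\bP^2$, and a recursive
division process in the ideal of a multiple point. The closest later work is
that of N.~A.~V.~Nguyen and Roy \cite{NR}, in which derivatives are replaced
by translations. They avoid the division process in their setting by means of
a Lagrange basis for a set of distinct points, but keep the elimination
method. The bound for the multiplicity of the resultant was generalized by
L.~Ghidelli \cite{Gh}. I know of no other proof of Theorem \ref{thm:main}.

We keep Roy's general plan, which is to find a set of conjugate algebraic
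points close to $(\xi,\eta)$ and then to descend on $D$. The simplification
lies in the construction of this set, which occupies Sections 2 to 6 of
\cite{R2013}. Put $T=\lfloor D^\tau\rfloor$. In Section \ref{sec:interp}, we
write down polynomials $S_i$ of low degree that agree with $z^i$ modulo $z^T$
on the curve $(\xi+z,\eta e^z)$. In Section \ref{sec:dist}, a telescoping sum
shows that a point at which the polynomials $(X-\xi)S_i-S_{i+1}$ and one
further polynomial are small must lie close to $(\xi,\eta)$ and much closer to
the curve. This replaces Lemma 3.5 and Propositions 3.6, 3.7 and 4.5 of
\cite{R2013}. In Section \ref{sec:det}, we attach a determinant to two coprime
polynomials built from $P_D$. It has integer coefficients, it splits over their
common zeros, and it is small because its matrix is close to one of corank at
least $T$. These three facts give all that we need about those zeros, with no
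theory of heights of varieties and no multiplicity estimate for the resultant.
The descent is carried out in Section \ref{sec:proof}.

Several ingredients are borrowed. Lemma \ref{lem:coprime} is essentially
\cite[Lemmas 5.3 and 5.4]{R2013}, in the spirit of the multiplicity estimates
of Brownawell and Masser \cite{BM}. The normalization of $P_D$, the two
distances combined in $\rho_t$ below, and the descent also come from
\cite{R2013}. Lemma \ref{lem:interp} is Hermite's classical construction;
sharper bounds appear in \cite{Mah}, \cite[Prop.~3.3]{R2013} and
\cite[\S3]{NR}. Our determinant is of Macaulay's type. Roy uses a determinant
of this type as a step towards the multiplicity of the resultant
\cite[Thm.~5.2]{R2013}, whereas we use it in place of the resultant. Its upper
bound is a two-variable analog of the estimate of Laurent and Roy \cite{LR1}
for Sylvester's determinant (see also \cite[\S3]{R2010}). No result of these
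papers is assumed below.

\section{Preliminaries}
\label{sec:prelim}

We fix $\gamma=(\xi,\eta)\in\bC\times\bC^*$ and $\beta,\tau,\nu$ satisfying
\eqref{eq:param}. Note that $\nu>2+\beta-\tau>\max\{2,\beta\}$. The constants
implied by $O$, $\ll$ and $\gg$ depend only on these data. For a positive
integer $D$, we set
\[
 T_D=\lfloor D^\tau\rfloor,\qquad H_D=\exp(2D^\beta),\qquad
 \eps_D=\exp(-D^\nu/2),
\]
and we omit the index when it is $D$. We have $D\le T=o(D^2)$ and
$T\log T=o(D^\beta)$. So, for large $D$, any quantity of size
$\exp(O(T\log T))$ is at most $H$, and $H\eps\le1$.

Let $E_n$ be the space of polynomials of $\bC[X,Y]$ of degree at most $n$. The
\emph{length} $\cL$ of a polynomial or power series is the sum of the moduli of
its coefficients. It is submultiplicative. The derivation $\cD$ maps $E_n$ to
itself, and $\cL(\cD G)\le n\cL(G)$ for $G\in E_n$. We put
$c=2+|\xi|+4|\eta|+3|\eta|^{-1}$, so that
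\begin{equation}
\label{eq:length}
 \cL\big(G(\xi+z,\eta(e^z+w))\big)\le c^n\cL(G) \qquad (G\in E_n),
\end{equation}
where the left side refers to a power series in $z$ and $w$. We also write
\[
 \hat G(z)=G(\xi+z,\eta e^z)=\sum_{i\ge0}\frac{\cD^iG(\gamma)}{i!}z^i
 \et
 |G|_t=\sum_{0\le i<t}\frac{|\cD^iG(\gamma)|}{i!}.
\]
The seminorm $|\ |_t$ is submultiplicative, and $|G|_t\le c^n\cL(G)$ for
$G\in E_n$. Finally, we define
\[
 \cC_D=\{G\in E_D\,;\ \cL(G)\le H,\ |G|_T\le\eps\}.
\]

We represent each point $\alpha$ of $\bP^2(\bC)$ by the triple
$(\alpha_0,\alpha_1,\alpha_2)$ whose first non-zero coordinate is $1$, and we
identify $(x,y)\in\bC^2$ with $(1,x,y)$. Homogenization identifies $E_n$ with
the space of ternary forms of degree $n$. For $R\in E_D$, the symbol
$R(\alpha)$ denotes the value at this triple of the corresponding form of
degree $D$. On $\bC^2$ this is the usual value of $R$.

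Let $h$ be the absolute logarithmic Weil height on $\bP^2(\Qbar)$, and put
$h(Z)=\sum_{\alpha\in Z}h(\alpha)$ for a finite set $Z$. By an \emph{orbit} we
mean an orbit of $\mathrm{Gal}(\Qbar/\bQ)$. We need two standard inequalities.
The first is Liouville's. If $Z\subset\Qbar^2$ is an orbit and
$G\in\bZ[X,Y]\cap E_n$ does not vanish on $Z$, then
\begin{equation}
\label{eq:liouville}
 \sum_{\alpha\in Z}\log\min\{1,|G(\alpha)|\}\ge-|Z|\log\cL(G)-n\,h(Z).
\end{equation}
Indeed, $1/G(\alpha)$ has the same height as $G(\alpha)$, which is at most
$\log\cL(G)+nh(\alpha)$ (see \cite[\S1.5]{BG}). The second is Gel'fond's
\cite[Thm.~1.6.13]{BG}. If a non-zero $F\in\bZ[t_0,t_1,t_2]$ is a constant
times a product of $n$ linear forms with coefficient vectors
$v_1,\dots,v_n\in\Qbar^3$, then
\begin{equation}
\label{eq:gelfond}
 h(v_1)+\dots+h(v_n)\le\log\cL(F)+3n.
\end{equation}

Now let $P,Q\in E_D$ be coprime, with $\deg P=D$. The corresponding forms of
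degree $D$ are coprime as well, so they have a finite set $W$ of common zeros in
$\bP^2(\bC)$. For $\alpha\in W$, let $B_\alpha$ be the quotient of the local
ring of $\bP^2$ at $\alpha$ by local equations of the two curves. Its dimension
$m(\alpha)$ is their intersection multiplicity at $\alpha$. Put
$I_n=PE_{n-D}+QE_{n-D}$.

\begin{lemma}
\label{lem:bezout}
We have $\sum_{\alpha\in W}m(\alpha)=D^2=\dim E_n/I_n$ for each $n\ge2D$. In
any fixed bases, the map $E_{2D}/I_{2D}\to E_{3D}/I_{3D}$ of multiplication by
$R\in E_D$ has determinant $a\prod_{\alpha\in W}R(\alpha)^{m(\alpha)}$, where
$a\neq0$ does not depend on $R$.
\end{lemma}

\begin{proof}
Choose a linear form $L$ with no zero on $W$. B\'ezout's theorem, as proved in
\cite[\S5.3]{Fu}, says that $B=\prod_{\alpha\in W}B_\alpha$ has dimension $D^2$
and that $G\mapsto G/L^n$ induces an isomorphism $E_n/I_n\to B$ for each
$n\ge2D$. Our map thus becomes multiplication by $R/L^D$ on $B$, whose only
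eigenvalue on $B_\alpha$ is $R(\alpha)/L(\alpha)^D$.
\end{proof}

\begin{lemma}
\label{lem:coprime}
Let $P\in\bZ[X,Y]$ have degree $D\ge1$, with $Y\nmid P$. Then
$Q=\sum_{i=0}^Dt^i\cD^iP$ is coprime to $P$ for some integer $t$ with
$0\le t\le D^2$.
\end{lemma}

\begin{proof}
Let $F=\sum_lf_l(X)Y^l$ be an irreducible factor of $P$ over $\bC$. If $F$
divided $\cD F$, we would have $\cD F=\lambda F$ with $\lambda\in\bC$, that is
$f_l'=(\lambda-l)f_l$ for all $l$. Then $F$ would be a constant times a power
of $Y$, which is excluded. So, writing $P=F^\mu G$ with $F\nmid G$ and
$1\le\mu\le D$, we get
$\cD^\mu P\equiv\mu!\,(\cD F)^\mu G\not\equiv0 \pmod F$. Hence
$\sum_i t^i\cD^iP$ is a non-zero polynomial in $t$ over the integral domain
$\bC[X,Y]/(F)$, and it has at most $D$ roots. As $P$ has at most $D$
irreducible factors, at most $D^2$ values of $t$ are ruled out.
\end{proof}

\section{Interpolation}
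\label{sec:interp}

\begin{lemma}
\label{lem:interp}
For large $D$, there are polynomials $S_0=1,S_1,\dots,S_{T-1}$ in $E_{D-1}$, of
length at most $\exp(O(T\log T))$, such that $\hat S_i\equiv z^i\pmod{z^T}$.
\end{lemma}

\begin{proof}
Put $k=\lceil\sqrt T\,\rceil$, $M=k^2$ and
$\omega(s)=\prod_{l=0}^{k-1}(s-l)^k$, so that $T\le M=\deg\omega\le4T$. For
$1\le i<T$, let $q$ be the quotient in the Euclidean division of $\omega$ by
$s^{i+1}$. Expanding $q/\omega$ in partial fractions and at infinity gives
\[
 \frac{q(s)}{\omega(s)}=\sum_{0\le j,l<k}\frac{a_{jl}}{(s-l)^{j+1}}
 =s^{-i-1}+O(s^{-M-1}).
\]
The formal Laplace transform $z^n/n!\mapsto s^{-n-1}$ sends $z^je^{lz}/j!$ to
$(s-l)^{-j-1}$. Therefore
$\sum a_{jl}z^je^{lz}/j!\equiv z^i/i!\pmod{z^M}$, and we may take
\[
 S_i=i!\sum_{0\le j,l<k}\frac{a_{jl}}{j!}(X-\xi)^j(Y/\eta)^l.
\]
Its degree is less than $2k=o(D)$. On the circle $|s-l|=1/2$, we have
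$|\omega(s)|\ge2^{-M}$ and $|q(s)|\le\cL(\omega)k^M\le k^{2M}$. Cauchy's
inequality gives $|a_{jl}|\le(2M)^M$, and so $\cL(S_i)\le T!\,Mc^{2k}(2M)^M$.
\end{proof}

For $G\in\bC[X,Y]$ with $\hat G=\sum g_iz^i$, we put $S(G)=\sum_{i<T}g_iS_i$.
Then
\begin{equation}
\label{eq:S}
 \deg S(G)<D,\qquad |G-S(G)|_T=0,\qquad
 \cL(S(G))\le\exp(O(T\log T))\,|G|_T.
\end{equation}

\section{Distance}
\label{sec:dist}

We write each $\alpha\in\bC^2$ in the form $\alpha=(\xi+z,\eta(e^z+w))$ and,
for an integer $t\ge1$, we set
\[
 \rho_t(\alpha)=\min\big\{1,\max\{|z|^t,|w|\}\big\}.
\]
At the points at infinity we set $\rho_t(\alpha)=1$. Thus $\rho_t$ vanishes
only at $\gamma$, and
\begin{equation}
\label{eq:rho}
 \rho_t(\alpha)\le\rho_T(\alpha)^{t/T}\qquad(1\le t\le T).
\end{equation}
We measure the closeness of $\alpha$ to $\gamma$ in degree $D$ by
\[
 \ell_D(\alpha)=-\log\max\{\eps,\rho_T(\alpha)\}\in[0,D^\nu/2],
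\]
and put $\ell_D(Z)=\sum_{\alpha\in Z}\ell_D(\alpha)$ for a finite set $Z$.

\begin{proposition}
\label{prop:dist}
The following statements hold for large $D$.
\begin{enumerate}
\item[(i)] If $\alpha\in\bC^2$ and $G\in\cC_D$, then
$\min\{1,|G(\alpha)|\}\le H^2\exp(-\ell_D(\alpha))$.
\item[(ii)] If $\alpha\in\bP^2(\bC)$, then some $R\in\cC_D$ satisfies
$|R(\alpha)|\ge\exp(-\ell_D(\alpha))$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) We may assume that $\rho_T(\alpha)<1$, so that $|z|,|w|<1$. In the series
$G(\xi+z,\eta(e^z+w))$, the terms in $1,z,\dots,z^{T-1}$ contribute at most
$|G|_T$, and every other monomial has modulus at most $\rho_T(\alpha)$. By
\eqref{eq:length}, we get $|G(\alpha)|\le\eps+c^DH\rho_T(\alpha)$, which gives
(i).

(ii) If $\alpha$ is at infinity, its triple is $(0,1,y)$ or $(0,0,1)$. By
\eqref{eq:S}, the polynomials $X^D-S(X^D)$ and $Y^D-S(Y^D)$ lie in $\cC_D$, and
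one of them takes the value $1$ at $\alpha$. If $\rho_T(\alpha)\le\eps$, we take
the constant $R=\eps$.

It remains to find $R\in\cC_D$ with $|R(\alpha)|\ge\rho_T(\alpha)$ when
$\alpha\in\bC^2$. Put $S_T=0$ and
\[
 R_j=(X-\xi)S_j-S_{j+1}\quad(0\le j<T),\qquad
 R_T=Y/\eta-\sum_{i<T}S_i/i!.
\]
By Lemma \ref{lem:interp}, we have $|R_j|_T=0$ and $4TR_j\in\cC_D$ for
$j=0,\dots,T$. So it suffices to show that $\rho_T(\alpha)\le4Tu$, where
$u=\max_j|R_j(\alpha)|$. We may assume that $Tu<1$. Since $S_0=1$, we have the
telescoping sum
\[
 z^i-S_i(\alpha)=\sum_{0\le j<i}z^{i-1-j}R_j(\alpha)\qquad(0\le i\le T).
\]
For $i=T$, it gives $|z|^T\le Tu\max\{1,|z|\}^{T-1}$, which forces $|z|<1$.
Hence $|z^i-S_i(\alpha)|\le Tu$ for all $i\le T$, and in particular
$|z|^T\le Tu$. Finally,
\[
 |w|=\Big|R_T(\alpha)+\sum_{i<T}\frac{S_i(\alpha)-z^i}{i!}
       -\sum_{i\ge T}\frac{z^i}{i!}\Big|
 \le u+eTu\le4Tu. \qedhere
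\]
\end{proof}

\section{A determinant attached to two curves}
\label{sec:det}

\begin{proposition}
\label{prop:det}
Let $D$ be large, and let $P,Q\in\bZ[X,Y]\cap\cC_D$ be coprime, with
$\deg P=D$. With $W$ and $m(\alpha)$ as in Section \ref{sec:prelim}, we have
\[
 \sum_{\alpha\in W}m(\alpha)\big(D^\beta+Dh(\alpha)\big)\ll D^{2+\beta}
 \et
 \sum_{\alpha\in W}m(\alpha)\ell_D(\alpha)\gg D^{\tau+\nu}.
\]
\end{proposition}

\begin{proof}
The points of $W$ are algebraic, since $W$ is finite and defined over $\bQ$.
Choose monomials $M_1,\dots,M_{D^2}\in E_{2D}$ giving a basis of
$E_{2D}/I_{2D}$. Choose also a basis $G_1,\dots,G_r$ of $I_{3D}$ among the
products of $P$ or $Q$ by monomials of $E_{2D}$. Then
$N:=\dim E_{3D}=r+D^2\le10D^2$. For $R\in E_D$, put
\[
 \Phi(R)=\det(G_1,\dots,G_r,M_1R,\dots,M_{D^2}R),
\]
where each row lists the coefficients of a polynomial of $E_{3D}$. This is the
determinant of the map of Lemma \ref{lem:bezout} in suitable bases, so
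\begin{equation}
\label{eq:Phi}
 \Phi(R)=a\prod_{\alpha\in W}R(\alpha)^{m(\alpha)}\qquad\text{with } a\neq0.
\end{equation}

To prove the first estimate, consider
\[
 F=\Phi(t_0+t_1X^D+t_2Y^D)
  =a\prod_{\alpha\in W}
    (t_0\alpha_0^D+t_1\alpha_1^D+t_2\alpha_2^D)^{m(\alpha)}.
\]
As a determinant, $F$ lies in $\bZ[t_0,t_1,t_2]$ and has length at most
$H^r3^{D^2}$. Thus \eqref{eq:gelfond} gives
$\sum m(\alpha)Dh(\alpha)\ll D^{2+\beta}$, and the first estimate follows
because $\sum m(\alpha)=D^2$. Moreover, by our normalization of the triples,
$a$ is the leading coefficient of $F$ in the lexicographic order. So $|a|\ge1$.

For the second estimate, Proposition \ref{prop:dist}(ii) provides, for each
$\alpha\in W$, some $R_\alpha\in\cC_D$ with
$\log|R_\alpha(\alpha)|\ge-\ell_D(\alpha)$. Let
$R=\sum_{\alpha\in W}\lambda_\alpha R_\alpha$, where the $\lambda_\alpha$ range
independently over the unit circle. By Jensen's formula in the variable
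$\lambda_\alpha$, the mean value of $\log|R(\alpha)|$ is at least
$\log|R_\alpha(\alpha)|$. In view of \eqref{eq:Phi}, we can therefore fix the
$\lambda_\alpha$ so that
\begin{equation}
\label{eq:lower}
 \log|\Phi(R)|\ge-\sum_{\alpha\in W}m(\alpha)\ell_D(\alpha).
\end{equation}

Since $|W|\le D^2$, each row $G$ of this determinant satisfies
$\cL(G)\le D^2H$ and $|G|_T\le c^{2D}D^2\eps$. Split it as
$G=(G-S(G))+S(G)$. By \eqref{eq:S}, we have
\[
 \cL(S(G))\le H\eps\le1 \et \cL(G-S(G))\le H^2.
\]
The polynomials $G-S(G)$ lie in the subspace of $E_{3D}$ on which $|\ |_T$
vanishes, and this subspace has codimension $T$ by Lemma \ref{lem:interp}. So,
when we expand $\Phi(R)$ by multilinearity into $2^N$ determinants, those with
fewer than $T$ rows of the form $S(G)$ are zero. Bounding each of the others by
the product of the lengths of its rows, we obtain
\[
 \log|\Phi(R)|\le\log\big(2^N(H\eps)^TH^{2N}\big)
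 =-TD^\nu/2+O(D^{2+\beta}).
\]
As $\tau+\nu>2+\beta$, this and \eqref{eq:lower} give the second estimate.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}
\label{sec:proof}

Assume the hypotheses of the theorem, and put
\[
 \delta=\nu+\tau-2-\beta,\qquad
 \theta=\frac{\tau-1}{\beta+1-\tau}\in[0,1),\qquad
 \kappa=\delta-\theta(2-\tau).
\]
The condition on $\nu$ in \eqref{eq:param} says that $\kappa>0$. Also
$\delta\ge\kappa$.

\subsection*{Step 1}
For large $D$, choose $0\le j,l\le D$ so that $\tP_D=X^jY^{-l}P_D$ is a
polynomial of degree exactly $D$, not divisible by $Y$. Let $Q_D$ be the
polynomial that Lemma \ref{lem:coprime} attaches to $\tP_D$. The series
$\xi+z$ and $\eta^{-1}e^{-z}$ have length at most $c$, so the hypotheses give
\[
 \cL(\tP_D)\le(D+1)^2\exp(D^\beta) \et |\tP_D|_{3T}\le c^{2D}\exp(1-D^\nu).
\]
For $0\le i<2T$, we have $\cL(\cD^i\tP_D)\le D^i\cL(\tP_D)$ and
$|\cD^i\tP_D|_T\le(3T)^i|\tP_D|_{3T}$. Moreover, $Q_D$ is a combination of
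$D+1$ of these derivatives with coefficients at most $D^{2D}$. All the factors
that accompany $\exp(D^\beta)$ and $\exp(-D^\nu)$ are thus
$\exp(O(T\log T))$. So, for large $D$, the polynomials $Q_D$ and $\cD^i\tP_D$
$(0\le i<2T)$ belong to $\bZ[X,Y]\cap\cC_D$. In particular, Proposition
\ref{prop:det} applies to the pair $\tP_D,Q_D$.

\subsection*{Step 2}
Let $V_D$ be the set of common zeros in $\bC^2$ of the polynomials
$\cD^i\tP_D$ with $0\le i<2T$, and let $\alpha=(x,y)\in V_D$. Since $D\le T$,
the first $T$ derivatives of both $\tP_D$ and $Q_D$ vanish at $\alpha$. Hence
$G\mapsto G(x+z,ye^z)$ induces a surjection $B_\alpha\to\bC[z]/(z^T)$, and
$m(\alpha)\ge T$. So $V_D$ is a finite union of orbits, and the first estimate
of Proposition \ref{prop:det} gives
\begin{equation}
\label{eq:V}
 |V_D|\ll D^{2-\tau} \et h(V_D)\ll D^{1+\beta-\tau}.
\end{equation}
As $\nu>2+\beta-\tau$, we can fix $n_0$ such that, for every $n\ge n_0$, all
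the preceding results hold in degree $n$ and
\begin{equation}
\label{eq:n0}
 6n^\beta|V_{n+1}|+nh(V_{n+1})<n^\nu/2.
\end{equation}

Let $n\ge n_0$, and let $Z\subset\Qbar^2$ be an orbit not contained in $V_n$.
Then some $G=\cD^i\tP_n$ with $i<2T_n$ has no zero on $Z$. It belongs to
$\cC_n$, so \eqref{eq:liouville} and Proposition \ref{prop:dist}(i) give
$-2n^\beta|Z|-nh(Z)\le4n^\beta|Z|-\ell_n(Z)$. Thus
\begin{equation}
\label{eq:out}
 Z\not\subseteq V_n\quad\Longrightarrow\quad
 \ell_n(Z)\le6n^\beta|Z|+nh(Z).
\end{equation}

\subsection*{Step 3}
Now let $D>n_0$ be large. The multiplicity $m(\alpha)$ for the pair $\tP_D,Q_D$
is constant on each orbit. Comparing the two sums of Proposition
\ref{prop:det} orbit by orbit, we find an orbit $Z$ with
\[
 \ell_D(Z)\gg D^\delta\big(D^\beta|Z|+Dh(Z)\big).
\]
Since $\ell_D(Z)>0$, this orbit is not on the line at infinity, so it lies in
$\Qbar^2$. Since $\delta>0$, it follows from \eqref{eq:out} that
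$Z\subseteq V_D$ when $D$ is large. The positive number $A=\ell_D(Z)/T$
satisfies
\begin{equation}
\label{eq:A}
 A\gg D^{\nu-2}|Z| \et A\gg D^{\nu-1-\beta}h(Z).
\end{equation}
We have $\theta(\beta-1)=\tau-1-\theta(2-\tau)$, and so
$\theta(\nu-2)+(1-\theta)(\nu-1-\beta)=\kappa$. Therefore the first bound in
\eqref{eq:A}, and the geometric mean of the two bounds with weights $\theta$
and $1-\theta$, give respectively
\begin{equation}
\label{eq:A2}
 A\gg D^{\kappa}D^{\beta-\tau}|Z| \et A\gg D^\kappa h(Z)^{1-\theta}.
\end{equation}

\subsection*{Step 4}
We claim that $Z\subseteq V_{n_0}$ if $D$ is large enough. Otherwise, there is
an integer $n$ with $n_0\le n<D$ such that $Z\not\subseteq V_n$ and
$Z\subseteq V_{n+1}$. By \eqref{eq:out} and \eqref{eq:n0}, we then have
$\ell_n(Z)<n^\nu/2$. So the maximum that defines $\ell_n(\alpha)$ is not
attained by $\eps_n$ for any $\alpha\in Z$, and \eqref{eq:rho} yields
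\[
 \ell_n(\alpha)=-\log\rho_{T_n}(\alpha)\ge\frac{T_n}{T}\,\ell_D(\alpha)
 \qquad(\alpha\in Z).
\]
Summing over $Z$ and using \eqref{eq:out} again, we get
$T_nA\le6n^\beta|Z|+nh(Z)$. By \eqref{eq:V} applied to $V_{n+1}$, we also have
$h(Z)^\theta\ll n^{\tau-1}$. Together with \eqref{eq:A2}, this gives
\[
 A\ll n^{\beta-\tau}|Z|+n^{1-\tau}h(Z)
  \ll D^{\beta-\tau}|Z|+h(Z)^{1-\theta}
  \ll D^{-\kappa}A,
\]
which is impossible for large $D$. The claim follows.

\subsection*{Step 5}
By \eqref{eq:rho} and \eqref{eq:A}, some point $\alpha$ of $Z$ satisfies
\[
 -\log\rho_1(\alpha)\ge\ell_D(\alpha)/T\ge A/|Z|\gg D^{\nu-2}.
\]
This point lies in the finite set $V_{n_0}$, which does not depend on $D$.
Since $\nu>2$ and $D$ is arbitrarily large, $\rho_1$ must vanish at some point
of $V_{n_0}$. That point is $\gamma$, and so $\xi,\eta\in\Qbar$.

Finally, for large $D$ and $0\le i<3T$, the polynomial $\cD^iP_D$ has integer
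coefficients, degree at most $D$ and length at most $H$. If it does not vanish
at $\gamma$, then \eqref{eq:liouville}, applied to the orbit of $\gamma$, gives
$-\log|\cD^iP_D(\gamma)|\ll D^\beta$. As $\nu>\beta$, this contradicts
\eqref{eq:hyp} for large $D$. The proof is complete. \qed

\end{document}
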